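# The triple point number of twist-spun knots: sharp asymptotics and linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the triple point number of the $m$-twist-spun $(p,q)$-torus knot, $p<q$, is asymptotic to $2m(pq-p-q)^2/pq$ as $m,q\to\infty$, uniformly in $p$. For every knot $K$ and every $m\ge7$, we show that the triple point number of the $m$-twist spin of $K$ is at least a universal constant times $m(g(K)+\|K\|)$, where $g$ is the genus and $\|\cdot\|$ is the simplicial volume. In particular, it grows linearly in $m$ for every nontrivial knot.

## 1. Introduction

The *triple point number* $t(F)$ of a 2-knot $F\subset\mathbb R^4$ is the least number of triple points in a diagram of $F$. It is the analogue of the crossing number. The basic test cases are Zeeman's twist spins $\tau^mK$, whose closed fibre is the $m$-fold cyclic branched cover $\Sigma_m(K)$. We write $c(K)$ for the crossing number of $K$, $g(K)$ for its genus, and $\|K\|$ for the simplicial volume of its exterior.

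### Previous results

Satoh's diagrams [S1] show that $t(\tau^mK)\le 2m\,c(K)$. There are improvements for special knots [SS1, Y1]. Kamada [Km] showed that $t$ is unbounded on 2-knots. The following exact values were obtained by case analysis of short cycles in finite quandles:

- $t(\tau^23_1)=4$ and $t(\tau^33_1)=6$ (Satoh–Shima [SS1, SS2]);
- $t(\tau^24_1)=t(\tau^25_1)=8$ (Satoh [S2]);
- $t(\tau^25_2)=t(\tau^43_1)=8$ (Inoue [I3]).

Yashiro [Y2] published the formula $t(\tau^{2k}3_1)=4k$, but Inoue reports an apparent gap in its proof [I3, footnote to Corollary 1.4]. Arbitrarily large exact values are known for surface-links with several components; see [Ca].

Apart from Yashiro's claim, we know of no knot $K$ for which $t(\tau^mK)$ had been shown to grow linearly in $m$. Nor do we know of a family of 2-knots with unbounded triple point number whose asymptotic value had been found.

### New results

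**Theorem A.** *Let $2\le p<q$ be coprime, let $m\ge2$, and suppose that $\alpha=1-\frac1p-\frac1q-\frac1m>0$. Then*
$$\frac{2pq\,m^2\alpha^2}{m-1}\;<\;t(\tau^mT_{p,q})\;\le\;2m\Big((p-2)(q-1)+\Big\lfloor \frac qp\Big\rfloor\Big).\tag{1}$$
*Consequently, with $V=(pq-p-q)^2/pq$, we have for all $m\ge7$*
$$\Big(1-\frac6m\Big)^2<\frac{t(\tau^mT_{p,q})}{2mV}<1+\frac{36}{q}.\tag{2}$$

For example, $t(\tau^mT_{2,q})\sim mq$ as $m,q\to\infty$, and
$$1{,}920{,}000<t(\tau^{100}T_{100,101})\le1{,}960{,}200.$$
The Seifert volume [BG] of $\Sigma_m(T_{p,q})$ is $4\pi^2mpq\alpha^2$. So the triple point number is asymptotic to the Seifert volume of the fibre divided by $2\pi^2$.

The main content of Theorem A is the lower bound. The upper bound is an elementary construction in the spirit of [S1, SS1, Y1]. For the trefoil and $m\ge7$, (1) gives $(m-11)/3<t(\tau^m3_1)\le2m$. We do not decide whether $2m$ is the exact value.

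**Theorem B.** *For every knot $K$ and every $m\ge2$,*
$$t(\tau^mK)\ge\tfrac14\|\Sigma_m(K)\|.$$
*There is a universal constant $C$ such that, for every knot $K$ and every $m\ge7$,*
$$t(\tau^mK)\ge \frac mC\big(g(K)+\|K\|\big).$$

**Corollary C.** *For every nontrivial knot $K$, the number $t(\tau^mK)$ grows linearly in $m$. If $K$ is the closure of a positive braid and $m\ge7$, then*
$$\frac{m\,c(K)}{4C}\le t(\tau^mK)\le2m\,c(K).$$

For the second statement, choose a positive braid for $K$ with the fewest strands $s$, and let $n$ be its length. Every generator occurs at least twice, so $2g(K)=n-s+1\ge n/2\ge c(K)/2$.

### Method

Inoue [I2] showed that the knot quandle of $\tau^m3_1$ is a central extension of the quandle of rotations about the vertices of the tessellation $\{3,m\}$. For $m\ge7$ these are rotations of the hyperbolic plane, where triangles have bounded area. We exploit this boundedness for general knots.

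A diagram with $t$ triple points yields a singular polyhedron of degree $\pm m$ over the orbifold $\Sigma_m(K)/\mathbb Z_m$. Its boundary consists of $2t$ pairs of triangles, and each pair is matched by a meridional rotation (§3). Stokes' theorem then gives Theorem A (§4). Counting intersections with a family of closed curves gives Theorem B (§5).

The chain map used in §3 is due to Inoue and Kabaya [IK]. Kabaya [Kb] applied it to branched covers, and Inoue [I4] relates a version of it to Seifert hypersurfaces.

## 2. Diagrams and the upper bound

An *axial tangle* for $K$ is a properly embedded arc in $D^2\times[-1,1]$ from $(0,1)$ to $(0,-1)$ whose closure is $K$. We require its vertical projection to be generic away from the origin. Near the origin, the projection must consist of two distinct radial segments.

**Lemma 2.1.** *If $K$ has an axial tangle with $k$ crossings, then $t(\tau^mK)\le2km$.*

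*Proof.* Attach a horizontal *top ray* to the top endpoint, in the direction of the positive $x$-axis. Attach a *bottom ray* to the bottom endpoint, in the opposite direction. Continue both rays, without further crossings, to the vertical boundary plane of a half-space containing the cylinder.

By definition, $\tau^mK$ is obtained by spinning this half-space once while rotating the cylinder $m$ times about its axis. Vertical projection gives a movie of a diagram of $\tau^mK$. The triple points are the Reidemeister III moves of this movie. In each turn, each crossing passes once under the top ray and once over the bottom ray. This gives $2km$ triple points.

Near the origin, move the top corner slightly in the positive $x$-direction and the bottom corner slightly in the negative $x$-direction. Only four segments occur there, two at each corner. A triple point would require the two segments at one corner to overlap. At such a moment they lie along the corresponding ray, which the other two segments miss. So this event is a Reidemeister I move, and there are no further triple points. ∎

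**Proof of the upper bound in (1).** Place $T_{p,q}$ on a torus of revolution about the vertical axis, as an alternating union of $p$ upper arcs and $p$ lower arcs. The upper arcs run radially from the inner equator to the outer equator, at the angles $2\pi i/p$. Each lower arc spirals back to the inner equator, turning through the angle $2\pi q/p$.

In projection each arc has $q-1$ crossings, so there are $p(q-1)$ crossings in all. An upper arc crosses the lower arc that follows it $\lfloor q/p\rfloor$ times.

Let $e$ be the union of these two arcs, slightly shortened at its ends. It meets each standard meridian disc of the outer solid torus at most once. Push $e$ along these discs onto the core of that solid torus, which is the vertical axis together with $\infty$. This is an isotopy of the knot.

The part of the knot off the axis is now an axial tangle. It consists of the remaining arcs and two radial segments in the hole of the torus. Its number of crossings is
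$$k=p(q-1)-2(q-1)+\lfloor q/p\rfloor.$$
Now apply Lemma 2.1. ∎

## 3. From triple points to a singular polyhedron

### The quandle

Fix $K$ and $m\ge2$. Put $M=\Sigma_m(K)$ and $\pi=\pi_1(M)$, and let $\widetilde M$ be the universal cover. Let $\Gamma$ be the group of all lifts to $\widetilde M$ of deck transformations of $M\to S^3$. It is the knot group modulo the $m$-th power of a meridian, and $\Gamma/\pi=\mathbb Z_m$. We call the components of the preimage of $K$ in $\widetilde M$ *axes*.

Choose a base point on $K$, and let $Q\subset\widetilde M$ be its preimage. The group $\pi$ acts freely and transitively on $Q$. For $x\in Q$, let $r_x\in\Gamma$ be the meridional rotation of order $m$ about the axis through $x$. Then $r_{hx}=hr_xh^{-1}$ for $h\in\Gamma$, so
$$x*y=r_y(x)$$
makes $Q$ a quandle. Fix $a\in Q$ and put $\mu=r_a$.

(By [I1], $Q$ is the knot quandle of $\tau^mK$. We need only the colouring constructed below.)

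### Chains

Let $\Lambda_n=\bigwedge^{n+1}\mathbb R[Q]$, with the simplicial boundary $\partial$. This is the oriented chain complex of the full simplex on $Q$. Stabilizers of simplices are finite, so it is a projective resolution of $\mathbb R$ over $\mathbb R\pi$. Hence its $\pi$-coinvariants compute $H_*(\pi;\mathbb R)$.

We write $\equiv$ for equality in the $\Gamma$-coinvariants. The transfer
$$W\longmapsto\overline W=\sum_{k=0}^{m-1}\mu^kW$$
induces a chain map from the $\Gamma$-coinvariants to the $\pi$-coinvariants. We write $[M]$ for the image of the fundamental class in $H_3(\pi;\mathbb R)$.

**Proposition 3.1.** *Suppose that $\tau^mK$ has a diagram with $t$ triple points. Then there are signs $\varepsilon_j$ and points $x_j,y_j,z_j\in Q$, for $1\le j\le t$, and a chain $W\in\Lambda_3$ with the following properties, where*
$$b_j=(x_j-x_j*y_j)\wedge y_j\wedge z_j.$$

*(a) $W$ is a signed sum of at most $4t$ simplices, and $\partial W=\sum_j\varepsilon_j(b_j-r_{z_j}b_j)$.*

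*(b) $\partial\sum_j\varepsilon_jb_j\equiv0$.*

*(c) $\overline W$ is a cycle modulo $\pi$ and represents $\pm m[M]$.*

We recall the facts about quandle homology that we need. The quandle boundary is zero on $Q^1$. For $\xi\in Q^{n-1}$ and $y\in Q$ it is given by
$$\partial_Q(\xi,y)=(\partial_Q\xi,y)+(-1)^n(\xi-r_y\xi).$$
Quandle homology is computed modulo *degenerate* tuples, which are those with two equal adjacent entries.

A $Q$-coloured diagram of an oriented surface-knot determines a 3-cycle $\sum_j\varepsilon_j(x_j,y_j,z_j)$. Its terms record the sign of each triple point and the bottom, middle and top colours at its source region. Roseman moves carry colourings to colourings and preserve the homology class of this cycle [CJKLS, CKS].

*Proof of Proposition 3.1.*

**Step 1: the chain map.** Define $\Gamma$-equivariant linear maps $f_n:\mathbb Z[Q^n]\to\Lambda_{n-1}$ by
$$f_1(x)=x,\qquad f_n(\xi,y)=(1-r_y)\big(f_{n-1}(\xi)\wedge y\big).$$
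Since $r_yy=y$, every term of $f_n(\xi,y)$ has $y$ as a factor. It follows that these maps vanish on degenerate tuples.

We claim that $\partial f_n=-f_{n-1}\partial_Q$ for $n\ge2$. For $n=2$, both sides send $(x,y)$ to $x*y-x$. For $n>2$, induction gives
$$
\begin{aligned}
\partial f_n(\xi,y)&=(1-r_y)\big(\partial f_{n-1}(\xi)\wedge y\big)+(-1)^{n-1}(1-r_y)f_{n-1}(\xi)\\
&=-f_{n-1}\partial_Q(\xi,y).
\end{aligned}
$$
Put $F_n=a\wedge f_n$. For $n\ge2$ we obtain
$$\partial F_n=f_n+F_{n-1}\partial_Q,\qquad f_n\equiv0.\tag{3}$$
Thus $F$ is a chain map from the quandle complex to the $\Gamma$-coinvariants of $\Lambda$.

Let $\xi=\sum\varepsilon_j(x_j,y_j,z_j)$ be the cycle of a coloured diagram, and put $W=F_3(\xi)$. Then (a) follows from (3).

For (b), let $b=(x-x*y)\wedge y\wedge z$. Then
$$\partial b=-(x-x*y)\wedge z+f_2(x,y)\equiv-(x-x*y)\wedge z.$$
The map $(x,y)\mapsto x\wedge y$ kills degenerate pairs. Modulo $\Gamma$, it sends $\partial_Q(x,y,z)$ to $(x-x*y)\wedge z$. Since $\xi$ is a cycle, (b) follows.

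By (3) and invariance under Roseman moves, it remains to verify (c) for one coloured diagram of $\tau^mK$.

**Step 2: a diagram of $K$.** Write $S^3=(S^2\times\mathbb R)\cup\{N,S\}$, with $N$ above and $S$ below. Take a diagram of $K$ on $S^2$ with at least one crossing, and with the base point away from the crossings. Choose the lift $\widetilde N$ of $N$ from which the vertical path to the base point ends at $a$. Let $a'$ be the point of $Q$ preceding $a$ on its axis. Then $r_{a'}=\mu$.

Define a $\Gamma$-equivariant map $\nu$ from the preimage of $K\cup\{N,S\}$ to $Q$ as follows.

- A point of an axis slides backwards along that axis to the first point of $Q$.
- The point $\widetilde N$ goes to $a$.
- For a region $R$ of the diagram, let $\widetilde S_R$ be the endpoint of the lift, starting at $\widetilde N$, of a vertical line through $R$. Put $\nu(\widetilde S_R)=a'$ for one region $R$ adjacent to the base point.

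Cut $K$ at the base point. Colour each arc by applying $\nu$ to the lift of that arc reached vertically from $\widetilde N$. Colour each region $R$ by $\nu(\widetilde S_R)$.

When a vertical path is moved across an arc coloured $y$, in the normal direction, the part of its lift below that arc changes by $r_y$. (This fixes our convention for the sense of the rotations.) So we have a colouring of arcs and regions, that is, a shadow colouring. The two end arcs have colours $a$ and $a'$. Both regions adjacent to the base point have colour $a'$.

Put
$$\xi_K=\sum_{\text{crossings}}\varepsilon\,(w,x,y).$$
Here $\varepsilon$ is the sign of the crossing, and $w,x,y$ are the colours of its source region, the adjacent under-arc, and the over-arc.

*Claim: $\overline{F_3(\xi_K)}$ represents $\pm[M]$.*

We use the standard decomposition associated with a diagram; compare [We] and [IK]. The part of $S^3$ lying over a region $R$ is a ball with poles $N$ and $S$. Its boundary contains an equatorial polygon with two kinds of sides. These are the segments of $K$ between consecutive crossings, and the vertical segments joining the under- and over-points at the corners of $R$.

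Divide this ball into singular tetrahedra $[N,S,e]$, one for each side $e$, around a vertical line through $R$. The tetrahedra with $e$ vertical are flat. Lift each ball to $\widetilde M$ starting from $\widetilde N$, and let $U$ be the sum of all the oriented tetrahedra.

The faces of $U$ cancel modulo $\Gamma$:

- Faces containing both poles cancel within each ball.
- For $e\subset K$, the faces $[N,e]$ and $[S,e]$ cancel with those of the region across $e$.
- For $e$ vertical, $[N,e]$ cancels with the corresponding face across the under-strand, and $[S,e]$ cancels with the corresponding face across the over-strand.

The chain $U$ covers a generic point of $S^3$ once. Therefore $\overline U$ projects to a fundamental cycle of $M$.

Extend $\nu$ to a $\pi$-equivariant map of sets $\widetilde M\to Q$. Applying $\nu$ to the vertices of singular simplices is an equivariant, augmentation-preserving chain map to $\Lambda$. It therefore induces the natural map $H_3(M;\mathbb R)\to H_3(\pi;\mathbb R)$.

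Each tetrahedron with $e\subset K$ is sent to zero. Indeed, either the endpoints of $e$ have the same image, or $e$ contains the base point and one endpoint has image $a=\nu(\widetilde N)$.

The four tetrahedra at a crossing have alternating signs. Up to a global choice of orientation, the one in the source region has sign $\varepsilon$. Their image is
$$\varepsilon\,a\wedge(1-r_y)\big((w-w*x)\wedge x\wedge y\big)=\varepsilon F_3(w,x,y).$$
This proves the claim.

**Step 3: a diagram of $\tau^mK$.** Use the movie of Lemma 2.1 for the following axial tangle. It runs from the top endpoint out to a small bead containing the cut-open diagram of $K$, and then back to the bottom endpoint. Colour the bead as in Step 2, the top ray by $a$, and the bottom ray by $a'$.

When the bead passes under the top ray, its colours change by $\mu^{\pm1}$, which fixes $a$ and $a'$. When it passes over the bottom ray, the pieces of that ray take the colours of the regions above them. Since $\mu^m=1$, the colouring closes up after $m$ turns. Let $\xi$ be the resulting cycle.

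A triple point involving the top ray has the form $(x,y,a)$, and
$$F_3(x,y,a)=a\wedge f_3(x,y,a)=0.$$
Each passage over the bottom ray contributes $\pm\mu^k\xi_K$ for some $k$, with the same sign in every turn. Since $\mu a=a$, we have $F_3(\mu^k\xi_K)\equiv F_3(\xi_K)$. Hence
$$F_3(\xi)\equiv\pm mF_3(\xi_K),$$
and (c) follows from the claim. ∎

## 4. Torus knots

Let $K=T_{p,q}$ and assume that $\alpha>0$.

### The volume form

The knot $K$ is a regular orbit of the circle action $(z,w)\mapsto(e^{2\pi ips}z,e^{2\pi iqs}w)$ on $S^3$. This Seifert fibration has Euler number $\pm1/pq$. The orbifold $\widetilde M/\Gamma$ therefore fibres over the hyperbolic orbifold $S^2(p,q,m)$, which has area $2\pi\alpha$.

The lifted flow makes $\widetilde M\to\mathbb H^2$ a $\Gamma$-equivariant principal $\mathbb R$-bundle [Mi]. We orient $\mathbb H^2$ so that each $r_z$ acts as the rotation through $+2\pi/m$ about the image of $z$. For the trefoil, the image of $Q$ is Inoue's quandle of vertices of $\{3,m\}$.

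Let $\omega$ be the hyperbolic area form divided by $2\pi$. We use the same notation for forms on $\mathbb H^2$ and for their pullbacks to $\widetilde M$. The integral of $\omega$ over the base orbifold is $\alpha$. So there is a $\Gamma$-invariant connection form with curvature $\pm\omega/(pq\alpha)$. Multiplying it by $\pm pq\alpha$ gives an invariant 1-form $\eta$ with
$$d\eta=\omega,\qquad\Big|\int_M\eta\wedge\omega\Big|=m\cdot pq\alpha\cdot\alpha.\tag{4}$$

Any two points of $\widetilde M$ are joined by a unique path that projects to a constant-speed geodesic and on whose velocity $\eta$ is constant. Iterated coning along these paths assigns a smooth simplex to each ordered tuple of points. Average with signs over the orderings. This defines a $\Gamma$-equivariant chain map from $\Lambda$ to the smooth singular chains of $\widetilde M$.

We use this chain map to integrate forms over elements of $\Lambda$. Each triangle projects to a geodesic triangle in $\mathbb H^2$.

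Fix $o\in\mathbb H^2$, and put $\beta=(\cosh r-1)\,d\theta/2\pi$ in polar coordinates about $o$. Then $d\beta=\omega$. Hence $\eta-\beta=d\psi$ for some function $\psi$ on $\widetilde M$. Since $\beta\wedge\omega=0$,
$$\eta\wedge\omega=d(\psi\omega).\tag{5}$$

### Two estimates

**Lemma 4.1.** *For $z\in Q$, the function $\varphi_z=\psi\circ r_z-\psi$ descends to $\mathbb H^2$ and satisfies*
$$-\frac1m<\varphi_z<1-\frac1m.$$

*Proof.* We have $d\varphi_z=\beta-r_z^*\beta$, so $\varphi_z$ is constant on fibres. Also $\varphi_z(z)=0$. We now work in $\mathbb H^2$.

Let $A(\cdot,\cdot,\cdot)$ denote the signed $\omega$-area of a geodesic triangle. The form $\beta$ vanishes along geodesics through $o$. So its integral along the geodesic from $z$ to $u$ is $A(o,z,u)$. Therefore
$$\varphi_z(u)=A(z,o,r_zu)-A(z,o,u).$$

Use the disc model with $z=0$, $o=\rho_1\ge0$ and $u=\rho_2e^{i\theta}$. Put $\rho=\rho_1\rho_2<1$. The standard area formula gives
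$$A(z,o,u)=-\frac1\pi\arg(1-\rho e^{i\theta}).$$
Its derivative with respect to $\theta$ is $(P_\rho(\theta)-1)/2\pi$, where
$$P_\rho(\theta)=\frac{1-\rho^2}{|1-\rho e^{i\theta}|^2}$$
is the Poisson kernel. Thus
$$\varphi_z(u)=-\frac1m+\frac1{2\pi}\int_\theta^{\theta+2\pi/m}P_\rho(s)\,ds.$$
The kernel is positive and has integral $2\pi$ over a full period. The lemma follows. ∎

**Lemma 4.2.** *For $x,y,z\in Q$, the projected triangles $(x,y,z)$ and $(x*y,y,z)$ have total unsigned $\omega$-area less than $1-1/m$.*

*Proof.* If $x$ or $z$ has the same projection as $y$, both areas are zero. Otherwise, let $\theta_1,\theta_2\in[0,\pi]$ be the angles of the two triangles at $y$. The directions from $y$ to $x$ and to $x*y$ make the angle $2\pi/m$. Hence $\theta_1+\theta_2\ge2\pi/m$.

A hyperbolic triangle with an angle $\theta_i$ has area at most $\pi-\theta_i$. The inequality is strict when the area is nonzero. So the total hyperbolic area is less than $2\pi-2\pi/m$. ∎

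### Proof of Theorem A

Apply Proposition 3.1 to a diagram with $t=t(\tau^mK)$ triple points. The form $\eta\wedge\omega$ is $\Gamma$-invariant, so (c) and (4) give
$$\Big|\int_W\eta\wedge\omega\Big|=\frac1m\Big|\int_{\overline W}\eta\wedge\omega\Big|=mpq\alpha^2.$$
In particular $t>0$. By (5), Stokes' theorem and (a),
$$\int_W\eta\wedge\omega=\int_{\partial W}\psi\omega=-\sum_j\varepsilon_j\int_{b_j}\varphi_{z_j}\,\omega.$$
By (b) and the invariance of $\eta$,
$$\sum_j\varepsilon_j\int_{b_j}\omega=\sum_j\varepsilon_j\int_{\partial b_j}\eta=0.$$
We may therefore subtract the constant $\frac12-\frac1m$ from every $\varphi_{z_j}$. By Lemma 4.1, the resulting functions have absolute value less than $\frac12$. Lemma 4.2 now gives
$$mpq\alpha^2<\frac t2\Big(1-\frac1m\Big).$$
This is the lower bound in (1).

To deduce (2), put $\alpha_0=1-\frac1p-\frac1q$. Then $\alpha_0\ge\frac16$, so
$$V=pq\alpha_0^2\ge \frac{pq}{36},\qquad \frac{\alpha}{\alpha_0}\ge1-\frac6m.$$
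The lower bound in (1) exceeds $2mV(\alpha/\alpha_0)^2$, which gives the left inequality in (2). For the right inequality, note that
$$(p-2)(q-1)+\Big\lfloor\frac qp\Big\rfloor-V=p-\frac pq-\Big(\frac qp-\Big\lfloor\frac qp\Big\rfloor\Big)<p\le\frac{36V}q.\qquad∎$$

## 5. Arbitrary knots

By Proposition 3.1, the class $m[M]$ is represented, up to sign, by at most $4mt$ simplices. By Gromov's mapping theorem [Gr], the $\ell^1$-seminorm of $[M]\in H_3(\pi;\mathbb R)$ equals $\|M\|$. Hence
$$\|\Sigma_m(K)\|\le4\,t(\tau^mK).\tag{6}$$
This is the first assertion of Theorem B.

From now on, $m\ge7$ and $K$ is nontrivial. We use geometrization of knot exteriors, additivity of simplicial volume along spheres and incompressible tori [Gr, So], and the following two results.

**Dehn filling** [FKP, Theorems 1.1 and 2.1]. Suppose a slope has length $\ell>2\pi$ on an embedded cusp of a finite-volume hyperbolic 3-manifold, and put $H=1-(2\pi/\ell)^2$. For every $\zeta\in(0,1)$, the cusp can be replaced by a solid torus with that meridian, giving a smooth metric of curvature at most $-\zeta H$. The metric on the solid torus is rotationally symmetric, so its core is a geodesic. The filled manifold is hyperbolic, and its hyperbolic volume is at least $H^{3/2}$ times the original volume.

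**Singular surfaces** [Ga, Corollary 6.18]. Suppose a singular oriented surface in the exterior of a nontrivial knot $J$ represents $n$ times the class of a Seifert surface. Then $\chi_-\ge|n|(2g(J)-1)$. Here $\chi_-$ is the sum of $\max(0,-\chi)$ over the components of the surface.

### 5.1. Geometry near the branch curve

Let $K_1,\dots,K_n$ be the prime summands of $K$, and put $M_i=\Sigma_m(K_i)$. Let $L_i\subset M_i$ be the branch curve. Its homotopy class $\lambda_i$ is the image of the preferred longitude of $K_i$.

Let $Y_i$ be the piece of the JSJ decomposition of the exterior of $K_i$ that contains the boundary. It is hyperbolic, a torus knot exterior, or a cable space. Let $P_i\subset M_i$ be the preimage of the union of $Y_i$ and the tubular neighbourhood of $K_i$.

**Lemma 5.1.** *There is a universal $\delta>0$ for which the following hold.*

*(i) One of two cases occurs. In the first, the interior of $P_i$ has a complete metric of curvature at most $-1/20$, its ends are hyperbolic cusps, and $L_i$ is a geodesic. In the second, it is Seifert fibred over a finite-area hyperbolic orbifold, and $L_i$ is a fibre. In the second case we measure lengths and areas after projecting to the base.*

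*(ii) An open subset of $P_i$ is fibred by circles freely homotopic to $\lambda_i^{\,j_i}$, for some $j_i\ge1$. Its projection to the leaf space $B_i$ does not increase area, and $j_i\operatorname{area}(B_i)\ge\delta m$.*

*(iii) A tubular neighbourhood of $L_i$ contains a collar $T^2\times(0,\delta)$ of concentric tori whose second coordinate is 1-Lipschitz. On each level torus, every essential loop that is null-homotopic in $M_i$ has length at least $\delta$.*

*Moreover, $M_i$ is aspherical, $\lambda_i$ has infinite order, and*
$$\|M_i\|\ge(1-4\pi^2/49)^{3/2}\,m\,\|K_i\|.\tag{7}$$

*Proof. Hyperbolic case.* On the boundary of the maximal cusp of $Y_i$ at $K_i$, every essential loop has length at least 1. So in the $m$-fold cyclic cover, the filling slope $s$ has length at least $m$.

Retain the outer collar of this cusp, of width $\log(14/13)$. On its inner boundary, $s$ has length at least $13m/14\ge6.5$. Replace the rest of the cusp by a solid torus as above. Since $1-(2\pi/6.5)^2>1/20$, this gives (i). The retained collar gives (iii).

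Fibre the collar by parallel closed Euclidean geodesics on the level tori, making an angle of at least $\pi/4$ with $s$. Let $j_i$ be their intersection number with $s$. On each level torus the leaf space is a circle, and $j_i$ times its length is at least $13m/(14\sqrt2)$. Integrating across the collar gives (ii).

*Seifert case.* The fibration of $Y_i$ extends over the neighbourhood of $K_i$, with $K_i$ a regular fibre. Give the corresponding point of the base order $m$. The base becomes $S^2(p,q,m)$ or $D^2(p,m)$. It is hyperbolic, with area at least $\pi/21$. Lifting the fibration gives (i).

The preimage of a regular fibre consists of $m/j_i$ circles, each covering it $j_i$ times. A regular fibre near $K_i$ runs once along $K_i$, so each of these circles is homotopic to $\lambda_i^{\,j_i}$. The space of these circles has area at least $(m/j_i)\pi/21$. This gives (ii).

Two rotations of order $m\ge7$ with different centres in $\mathbb H^2$ generate a nonelementary group. By the Margulis lemma, the chosen cone point therefore has an embedded cone neighbourhood of universal radius. Take the tori over the circles of radius between $\delta$ and $2\delta$ about it. A nonzero multiple of the meridian of $L_i$ on such a torus lifts to a loop whose projection winds around the corresponding circle in $\mathbb H^2$. Its length is at least $2\pi\sinh\delta$.

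*Both cases.* By (i), $P_i$ is aspherical, its boundary is incompressible, and $\lambda_i$ has infinite order in $\pi_1(P_i)$. The remaining pieces of $M_i$ are finite covers of nontrivial knot exteriors. So $M_i$ is aspherical and $\pi_1(P_i)$ injects into $\pi_1(M_i)$. In particular, the loops in (iii) are exactly the nonzero multiples of the meridian of $L_i$. This completes the proof of (iii).

Finally, (7) follows from the volume estimate for Dehn filling, additivity along tori, and multiplicativity under finite covers. ∎

Since $M=M_1\#\cdots\#M_n$, inequalities (6) and (7) give
$$t(\tau^mK)\ge\tfrac14(1-4\pi^2/49)^{3/2}\,m\,\|K\|.\tag{8}$$
It remains to bound the genus.

### 5.2. Triangles of bounded area

Choose disjoint balls containing the knotted summands of $K$, with the base point outside them. The preimage in $M$ of the complement of these balls is a punctured 3-sphere. Collapsing it gives a map
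$$M\to X=M_1\vee\dots\vee M_n,$$
where the wedge point lies on every $L_i$.

This map is an isomorphism on fundamental groups, and $X$ is aspherical. Thus $[M]=\sum[M_i]$ in $H_3(X;\mathbb R)=H_3(\pi;\mathbb R)$. We identify $Q$ with the preimage of the wedge point in the universal cover $\widetilde X$.

The *area* of a singular triangle will mean the area, with multiplicity, of its part lying over the interiors of the $P_i$.

**Lemma 5.2.** *One can assign a singular simplex in $\widetilde X$ to each ordered tuple of at most four points of $Q$, $\pi$-equivariantly and compatibly with faces, so that:*

- *the simplices are piecewise smooth over the interiors of the $P_i$;*
- *an edge whose endpoints lie on one lift of $L_i$ stays in that lift;*
- *every triangle has area at most a universal constant $A$.*

*Proof.* The space $\widetilde X$ is a tree of simply connected spaces. Its vertex spaces are the lifts $\widetilde P$ of the $P_i$, the lifts of the complementary pieces, and the points of $Q$. Call the boundary planes of $\widetilde P$, and the points of $Q$ in $\widetilde P$, its *gates*. In the geometry of Lemma 5.1(i), a boundary plane corresponds to an ideal cusp point.

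Join two points of $Q$ by following the shortest path in the tree. In each $\widetilde P$ along the way, use the geodesic between the two relevant gates. In the Seifert case, use a path lying over the corresponding geodesic in $\mathbb H^2$. In a complementary piece, use any path.

The three sides of a triangle span a possibly degenerate tripod in the tree. Join the sides by arcs in the boundary planes they cross. This divides the boundary of the triangle into one loop in each vertex space of the tripod. We fill these loops separately.

- Loops in complementary pieces contribute no area.
- Suppose $\widetilde P$ has valence two in the tripod. The two sides passing through it join the same gates. They follow the same geodesic, or lie over the same geodesic. So the loop bounds a disc of area zero.
- At most one $\widetilde P$ has valence three. There the sides form a geodesic triangle, possibly with ideal vertices, or lie over such a triangle.

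In the last case, cut off each ideal vertex by a geodesic segment deep in its cusp. Each removed piece spans a hyperbolic triangle of area less than $\pi$. The remaining polygon has at most six sides, so it can be filled by at most four geodesically coned triangles. By Gauss–Bonnet, each of these has area at most $20\pi$. In the Seifert case, we lift this filling from $\mathbb H^2$. Thus $A=83\pi$ suffices.

Tetrahedra can be filled because $\widetilde X$ is contractible. The action of $\pi$ on ordered tuples is free, so all choices can be made equivariantly. ∎

### 5.3. Commutator length of the longitudes

Let $\operatorname{cl}$ denote commutator length in $\Gamma$, and put
$$\operatorname{scl}(h)=\inf_{d\ge1}\operatorname{cl}(h^d)/d.$$
Each $\lambda_i$ lies in $[\Gamma,\Gamma]$.

**Lemma 5.3.** *With $C_1=2(1+3A/\delta^2)$, we have $\operatorname{scl}(\lambda_i)\ge(2g(K_i)-1)/C_1$.*

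*Proof.* Abelianizing the other summands retracts $\Gamma$ onto the corresponding group for $K_i$. So we may assume that $K$ is prime, and we drop the index $i$. We take $\lambda$ to translate along the axis through $a$.

Suppose that $\lambda^d$ is a product of $k$ commutators, where $d\ge1$. Then $k\ge1$. This expression defines a homomorphism to $\Gamma$ from the fundamental group of a genus $k$ surface with one boundary component. Give this surface a one-vertex $\Delta$-complex structure. Map the vertices of its universal cover equivariantly to $Q$, sending the base vertex to $a$.

Let $\Sigma$ be the possibly disconnected $m$-sheeted cover determined by $\Gamma\to\mathbb Z_m$. It has $m$ boundary components. Put
$$e=-\chi(\Sigma)=m(2k-1).$$
Then $\Sigma$ has $m+2e\le3e$ triangles. Lemma 5.2 gives a map $f:\Sigma\to M$ of area at most $3Ae$. It sends each boundary component into $L$ with degree $d$.

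By the coarea formula and Lemma 5.1(iii), some level torus $T$ is transverse to $f$ and has $f^{-1}(T)$ of length at most $3Ae/\delta$. Call a component of $f^{-1}(T)$ *bad* if it bounds a disc in $\Sigma$ but its image is essential in $T$. By Lemma 5.1(iii), there are at most $3Ae/\delta^2$ bad curves.

Take the part of $\Sigma$ that maps outside the tubular neighbourhood bounded by $T$. Cap off, within $T$, every boundary curve that is null-homotopic in $T$. Call the resulting singular surface $\Sigma'$. We claim that
$$\chi_-(\Sigma')\le e+3Ae/\delta^2.$$

To see this, cut $\Sigma$ along those components of $f^{-1}(T)$ that do not bound discs. The pieces have nonpositive Euler characteristics, with sum $-e$. Each component of $\Sigma'$ arises from one of these pieces, or from a sphere, by removing discs bounded by bad curves and possibly capping other boundary curves. Each piece and each bad curve is used at most once. This proves the claim.

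In the tubular neighbourhood, $\partial\Sigma'$ is homologous to $\pm md[L]$. So the projection of $\Sigma'$ to the exterior of $K$ represents $\pm md$ times the Seifert class. Gabai's theorem gives
$$md\,(2g(K)-1)\le(1+3A/\delta^2)\,m(2k-1).$$
Hence $k/d\ge(2g(K)-1)/C_1$. ∎

### 5.4. Intersecting the polyhedron with closed curves

Take $W$ from Proposition 3.1, with $t=t(\tau^mK)$. Since $\mu^m=1$, reindexing gives
$$\partial\overline W=\sum_{j,k}\varepsilon_j\big(\mu^kb_j-h_{jk}\,\mu^kb_j\big),\qquad h_{jk}=\mu^k(\mu^{-1}r_{z_j})\mu^{-k}.$$
Each $r_{z_j}$ is conjugate to $\mu$. Therefore $h_{jk}$ lies in $\pi$ and is a single commutator in $\Gamma$.

Realize $\overline W$ using Lemma 5.2, averaging with signs over the orderings of vertices. We obtain a real singular 3-chain $Z$ in $\widetilde X$. It projects to a cycle representing $\pm m\sum[M_i]$, and
$$\partial Z=\sum_\sigma w_\sigma(\sigma-h_\sigma\sigma),\qquad\sum_\sigma|w_\sigma|\le2mt.\tag{9}$$
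Here $\sigma$ runs over a finite list of triangles of area at most $A$, and each $h_\sigma\in\pi$ is a commutator in $\Gamma$.

**Lemma 5.4.** *For almost every circle $\gamma\in B_i$,*
$$m\,j_i\operatorname{scl}(\lambda_i)\le\sum_\sigma|w_\sigma|\,\#(\sigma\cap\gamma).$$
*Here $\#(\sigma\cap\gamma)$ counts the points of the triangle whose images in $X$ lie on $\gamma$.*

*Proof.* By Sard's theorem, almost every $\gamma$ misses the wedge point and is transverse to all the simplices involved and to their faces. Fix such a $\gamma$ and parametrize it by $\mathbb R/\mathbb Z$.

Its lifts to $\widetilde X$ are lines. On each such line $\ell$, choose a real coordinate $s_\ell$ lifting the parameter. For $h\in\pi$, the difference $s_{h\ell}\circ h-s_\ell$ is a constant integer, which we denote by $D(h,\ell)$.

The intersection $Z\cap\ell$ is a compact real 1-chain in $\ell$. Its boundary is $\partial Z\cap\ell$, up to a fixed sign. The projection of $Z$ has degree $\pm m$ on $M_i$. So the sum of these 1-chains projects to a cycle of degree $\pm m$ on $\gamma$. Evaluating the coordinates $s_\ell$ on their boundaries and using (9), we find
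$$\sum_{\sigma,\ell}w_\sigma\,(\sigma\cdot\ell)\,D(h_\sigma,\ell)=\pm m,\tag{10}$$
where $\sigma\cdot\ell$ is the algebraic intersection number.

Form a finite directed graph whose vertices are lines. For each pair with $\sigma\cdot\ell\ne0$, insert an edge from $\ell$ to $h_\sigma\ell$ of weight $w_\sigma(\sigma\cdot\ell)$. Since $\partial Z\cdot\ell=0$ for every $\ell$, these weights form a 1-cycle in the graph.

Decompose this cycle without cancellation as $\sum_\nu u_\nu E_\nu$. Here $u_\nu>0$, and $E_\nu$ is a closed edge path of length $|E_\nu|$. Then
$$\sum_\nu u_\nu|E_\nu|\le\sum_\sigma|w_\sigma|\,\#(\sigma\cap\gamma).$$

The product of the elements $h_\sigma^{\pm1}$ along $E_\nu$ preserves the initial line. It translates that line by $D_\nu$, the signed sum of the numbers $D(h_\sigma,\ell)$ along the path. It is therefore conjugate to $\lambda_i^{\pm j_iD_\nu}$. It is also a product of $|E_\nu|$ commutators. Hence
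$$|E_\nu|\ge j_i\,|D_\nu|\operatorname{scl}(\lambda_i).$$
Finally, (10) says that $\sum_\nu u_\nu D_\nu=\pm m$. Combining this with the last two inequalities proves the lemma. ∎

### Proof of Theorem B

Integrate Lemma 5.4 over $B_i$. By Lemma 5.1(ii), the integral of $\#(\sigma\cap\gamma)$ is at most the area of the part of $\sigma$ over $P_i$. Also $j_i\operatorname{area}(B_i)\ge\delta m$. Summing over $i$ and using (9) gives
$$\delta m^2\sum_i\operatorname{scl}(\lambda_i)\le\sum_\sigma|w_\sigma|\operatorname{area}(\sigma)\le2mtA.$$
By Lemma 5.3 and additivity of genus,
$$t(\tau^mK)\ge\frac{\delta m}{2AC_1}\sum_i\big(2g(K_i)-1\big)\ge\frac{\delta}{2AC_1}\,m\,g(K).$$
All the constants are universal. Averaging this inequality with (8) completes the proof. ∎

**Remark.** Every lower bound in Theorems A and B also holds for $\tau^mK\#F$, where $F$ is any oriented surface-knot. Colour the summand $F$ by the single colour $a$. Its triple points then contribute only degenerate tuples, so Proposition 3.1 holds unchanged.
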